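\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\,\rm d}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}

\begin{document}

\title[Delayed blow-up via low Fourier modes]{Delayed Blow-up by Pseudo-Transport Noise via Low Fourier Modes}
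\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiao and Romito proved that pseudo-transport noise delays blow-up of the 3D Euler and Navier--Stokes (NS) equations with high probability. We give a short proof, based on an energy inequality for finitely many Fourier modes of the solution. It uses neither compactness nor a limit equation. When the parameter $a$ of the noise is negative, we also replace stochastic maximal regularity by heat kernel smoothing, which gives global solutions of the NS equations for all the subcritical data considered in their work.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study divergence-free, mean-zero solutions on $\Tb^3$ of
\begin{equation}\label{eq}
\d u+B(u)\d t=\kappa\Delta u\d t+\sum_j\Lc_ju\circ\d W^j,\qquad u(0)=u_0 .
\end{equation}
Here $B(u)=\Pi(u\cdot\nabla u)$, $\Pi$ is the Leray projection, and the $W^j$ are independent Brownian motions. The viscosity is $\kappa=1$ for the NS equations and $\kappa=0$ for the Euler equations. Given $a,b\in\R$ and finitely many smooth divergence-free vector fields $\sigma_j$, the pseudo-transport noise of \cite[Sections 3--5]{JR26} is defined by
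\[
\Lc_ju=(-\Delta)^{-b}\Pi\big(\sigma_j\cdot\nabla(-\Delta)^{a+b}u\big).
\]
Throughout the paper we write
\[
n=2b+a .
\]
The operators $\Lc_j$ are skew-symmetric on $H^n$, so the noise does not change the $H^n$ norm. As in \cite{JR26}, $\{\sigma_j\}\in\mathcal S^\nu$ means that $\sum_j\|(-\Delta)^{a/2}\sigma_j\|_{L^\infty}^2\le\nu$.

\subsection{Background}

Galeati \cite{Gal20} showed that transport noise spread over many Fourier modes acts in the limit as a viscosity. Flandoli and Luo \cite{FL21} used this to delay blow-up for the 3D NS equations in vorticity form, and the method was extended to other equations in \cite{FGL21}. One truncates the nonlinearity, proves convergence to a deterministic equation with more dissipation, and removes the truncation by means of estimates for that equation. In \cite{FGL24,Luo23} the convergence is made quantitative by comparing the two equations in mild form. For transport noise acting on the velocity, Agresti obtained global solutions with high probability, first with hyperviscosity \cite{Agr24} and then without it \cite{Agr26}. Ye \cite{Ye26} treated critical data. These three works combine the scaling limit with estimates for the stochastic Stokes equations that are uniform in the noise.

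Local well-posedness for fluid equations with transport noise rests on a cancellation between the It\^o correction and the quadratic variation, see \cite{CFH19}. Pseudo-differential noise is treated in \cite{TW22,KTW26}.

Jiao and Romito \cite{JR26} introduced the noise in \eqref{eq} and proved delayed blow-up for it by the scaling limit method. We know of no other proof of their results.

\subsection{Main results}

The first statement is \cite[Theorem 1.1]{JR26}. The precise versions proved below are \cite[Theorems 3.3 and 4.1]{JR26}, for the same vector fields and the same ranges of parameters, together with a bound on the probability of blow-up.

\begin{theorem}[Informal version of Theorems \ref{thm-NS} and \ref{thm-Euler}]\label{main1}
Fix $\varepsilon\in(0,1)$ and a bounded set $\mathcal B\subset H^n$.
\begin{itemize}
\item[(1)] \emph{NS equations.} Let $\frac14\le a<\frac12<n$. For each $\nu>0$ one can choose $\{\sigma_j\}\in\mathcal S^\nu$ so that, for each $u_0\in\mathcal B$, the unique strong solution of \eqref{eq} is global with probability at least $1-\varepsilon$.
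\item[(2)] \emph{Euler equations.} Let $-1\le a\le0$, $n>\frac52$ and $T>0$. For large $\nu$, depending on $\mathcal B$ but not on $T$ or $\varepsilon$, one can choose $\{\sigma_j\}\in\mathcal S^\nu$ so that, for each $u_0\in\mathcal B$, the unique strong solution of \eqref{eq} exists on $[0,T]$ with probability at least $1-\varepsilon$.
\end{itemize}
\end{theorem}

The proof works directly with the solution of \eqref{eq}. We stop it when its $H^n$ energy reaches a level $R$, and let $U$ be its projection on the frequencies $|\xi|\le K$. The It\^o correction damps $U$ at rate at least $\frac\nu4|\xi|^{2+2a}$. Three other terms enter the energy balance of $U$: the interaction with the high modes, the quadratic variation, and a martingale. The first is small when $K$ is large, because $H^n$ is subcritical. The other two are small when the noise is spread over many modes. Hence $U$ satisfies the energy inequality of a hyperviscous or damped fluid, up to a small error (Proposition \ref{prop-low}). Gr\"onwall's inequality then shows that the level $R$ is not reached.

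In this argument there is no cut-off, no tightness, and no deterministic equation to solve. We need only a lower bound for the It\^o correction, and it follows from the symmetry of the lattice. In the NS case the error is small on the whole half-line, so no small-data theorem is needed to continue the solution. We include a proof of local well-posedness, in which a Taylor expansion of a weight (Lemma \ref{lem-weight}) replaces the double commutator estimates of \cite[Appendix A]{JR26}.

The second statement contains \cite[Theorem 1.2]{JR26}. In the range $n\le\frac12$, where $H^n$ is not subcritical, that paper obtains global solutions only for $n=0$.

\begin{theorem}[Informal version of Theorem \ref{thm-neg}]\label{main2}
Let $\kappa=1$, $-1\le a<0$ and $n>-\frac12$. Fix $\varepsilon\in(0,1)$ and a bounded set $\mathcal B\subset H^{n+1}$. For large $\nu$ one can choose $\{\sigma_j\}\in\mathcal S^\nu$ so that, for each $u_0\in\mathcal B$, the unique strong solution of \eqref{eq} is global with probability at least $1-\varepsilon$.
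\end{theorem}

The point here is that for $a<0$ the noise is a small operator of order strictly less than one (Lemma \ref{lem-small}). The theorem then follows from Duhamel's formula, without maximal regularity.

Several ingredients are taken from earlier work. The noise and its conservation law come from \cite{JR26}, and the mechanism of dissipation from \cite{Gal20,FL21}. The energy balance of a single Fourier mode is used for scalar transport in \cite[Lemma 2]{Gal20} and \cite{LTZ24}. The separation of finitely many low modes is familiar from deterministic mixing \cite{CKRZ08,KX16}. The estimates used for $a\ge\frac14$ are the classical ones at the exponent of Lions \cite{Lio69}, and the use of a mild formulation in Section \ref{sec-neg} follows \cite{FGL24,Luo23}. No result of \cite{JR26} is used. We do not reprove its scaling limits, or its statements on probabilistically weak solutions for larger $a$.

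\subsection{Organization and notation}

Section \ref{sec-noise} describes the noise in Fourier variables. Section \ref{sec-NS} contains the local theory and the low-mode inequality for both equations, and proves Theorem \ref{main1}(1). Theorems \ref{main1}(2) and \ref{main2} are proved in Sections \ref{sec-Euler} and \ref{sec-neg}. Standard estimates for $B$ are checked in Appendix \ref{app}.

We give $\Tb^3=\R^3/2\pi\Z^3$ its normalized measure, and write $u=\sum_\xi\hat u_\xi e^{i\xi\cdot x}$. Frequencies range over $\Z_0^3=\Z^3\setminus\{0\}$. The space $H^s$ consists of real, mean-zero, divergence-free fields, with
\[
\<u,u'\>_s=\sum_\xi|\xi|^{2s}\hat u_\xi\cdot\overline{\hat u'_\xi},\qquad\|u\|_s^2=\<u,u\>_s .
\]
Thus $\|u\|_s$ increases with $s$. We set $\Lambda=(-\Delta)^{1/2}$ and $J_h=(1-h\Delta)^{-1/2}$ for $h\in[0,1]$. The matrix $P_\xi$ is the orthogonal projection onto $\xi^\perp$, and $\pi_K$ is the projection onto the frequencies $|\xi|\le K$. The filtration $(\Fc_t)$ satisfies the usual conditions. Constants may depend on $a$, $b$, the exponent $\gamma$ below, and Sobolev or Lebesgue exponents, without mention.

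\section{Pseudo-transport noise in Fourier variables}\label{sec-noise}

Fix $\gamma\in[0,\frac32]$. For $N\ge1$ define a probability on $\Z^3_0$ by
\[
p_k=\frac{|k|^{-2\gamma}}{Z_N}\mathbb I_{\{0<|k|\le N\}},\qquad Z_N=\sum_{0<|k|\le N}|k|^{-2\gamma}.
\]
Note that $p_k\le1/Z_N$ and $Z_N\to\infty$. For $\nu>0$, let $\{\sigma_j\}$ consist of the fields
\begin{equation}\label{sigma}
\sqrt{6\nu p_k}\,|k|^{-a}\,e\cos(k\cdot x),\qquad\sqrt{6\nu p_k}\,|k|^{-a}\,e\sin(k\cdot x),
\end{equation}
where $k$ runs through one element of each pair $\pm k$ with $0<|k|\le N$, and $e$ through an orthonormal basis of $k^\perp$. This is the family $\{\sigma^N_k\}$ of \cite[Section 2]{JR26}, and we use it from now on. It belongs to $\mathcal S^{12\nu}$, so the informal theorems follow from the precise ones on replacing $\nu$ by $\nu/12$. From \eqref{sigma},
\begin{equation}\label{cov}
\sum_j\hat\sigma_j(k)\otimes\overline{\hat\sigma_j(l)}=3\nu p_k|k|^{-2a}P_k\,\mathbb I_{\{k=l\}} .
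\end{equation}

Let $S=\frac12\sum_j\Lc_j^2$ be the It\^o correction. For $\xi\ne\eta$ and $k=\eta-\xi$, put
\begin{equation}\label{q}
q(\xi,\eta)=3\nu p_k\Big(\frac{|\xi|\,|\eta|}{|k|}\Big)^{2a}|P_k\xi|^2,
\end{equation}
and let $q(\xi,\xi)=0$. Since $P_k\xi=P_k\eta$, the function $q$ is symmetric.

\begin{lemma}\label{lem-Fourier}
The operator $S$ is a Fourier multiplier with a symmetric, non-positive symbol $S(\xi)$. For $z\in\mathbb C^3$ with $z\cdot\xi=0$, and for $v=\Lambda^nu$,
\begin{align}
-2\,\bar z\cdot S(\xi)z&=\sum_\eta q(\xi,\eta)|P_\eta z|^2,\label{loss}\\
|\eta|^{2n}\sum_j\big|\widehat{(\Lc_ju)}_\eta\big|^2&=\sum_\xi q(\xi,\eta)|P_\eta\hat v_\xi|^2.\label{gain}
\end{align}
\end{lemma}

\begin{proof}
The operator $L_j=\Lambda^n\Lc_j\Lambda^{-n}=\Lambda^a\Pi(\sigma_j\cdot\nabla)\Lambda^a$ is skew-symmetric on $H^0$, and
\begin{equation}\label{Lj}
\widehat{(L_jv)}_\eta=i\sum_\xi|\xi|^a|\eta|^a\big(\hat\sigma_j(\eta-\xi)\cdot\xi\big)P_\eta\hat v_\xi .
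\end{equation}
Square this and sum over $j$. By \eqref{cov} only the diagonal terms remain, which gives \eqref{gain}. Applying \eqref{Lj} twice and using \eqref{cov} in the same way, we find that $\frac12\sum_jL_j^2$ has symbol $-\frac12\sum_\eta q(\xi,\eta)P_\xi P_\eta P_\xi$. This operator commutes with $\Lambda^n$, so it equals $S$.
\end{proof}

Thus $q(\xi,\eta)$ governs the transfer of $H^n$ energy from $\xi$ to $\eta$. For large $N$, low modes lose energy at a definite rate and receive almost none.

\begin{lemma}\label{lem-low}
Let $K\ge1$ and $r\in\R$. There are $N_K$ and $C_K$, independent of $\nu$, such that for $N\ge N_K$,
\begin{align}
-2S(\xi)&\ge\frac\nu2|\xi|^{2+2a}\quad\text{on }\xi^\perp,\text{ for all }|\xi|\le K,\label{damp}\\
\sum_j\|\pi_K\Lc_ju\|_r^2&\le\frac{C_K\nu}{Z_N}\|u\|_n^2.\label{return}
\end{align}
\end{lemma}

\begin{proof}
Fix $\xi$ and a unit vector $z\perp\xi$, and write $\eta=\xi+k$ in \eqref{loss}. As $|k|\to\infty$ we have $|\eta|/|k|\to1$ and $P_\eta-P_k\to0$. As $N\to\infty$, the $p$-measure of any finite set tends to zero. Hence, uniformly in $z$,
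\[
-2\,\bar z\cdot S(\xi)z=3\nu|\xi|^{2+2a}\Big[\sum_kp_k\Big(1-\frac{|k\cdot\xi|^2}{|k|^2|\xi|^2}\Big)\Big(1-\frac{|k\cdot z|^2}{|k|^2}\Big)+o(1)\Big].
\]
Since $p$ is invariant under permutations and reflections of the coordinates, we have $\sum_kp_k\,k\otimes k/|k|^2=\frac13I$. By $(1-x)(1-y)\ge1-x-y$, the sum in brackets is at least $\frac13$. This proves \eqref{damp}.

If $|\eta|\le K$, then $|P_k\xi|\le K$, and $|\xi|/|k|$ lies between $(1+K)^{-1}$ and $1+K$. So $q(\xi,\eta)\le C_K\nu/Z_N$ for all $\xi$, and \eqref{return} follows from \eqref{gain}.
\end{proof}

The next lemma is needed only for the local theory, where constants may depend on the noise. It is the Fourier form of the cancellation in \cite{CFH19,TW22}. The noise enters It\^o's formula for $\|J_hu\|_s^2$ through the quadratic forms
\[
D_s^h(u)=2\<J_hSu,J_hu\>_s+\sum_j\|J_h\Lc_ju\|_s^2,\qquad G_{s,j}^h(u)=\<J_h\Lc_ju,J_hu\>_s .
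\]
As $\Lc_j$ has order $1+2a$, these are continuous on $H^{s+1+2a}$, and on $H^{s+2a}$ and $H^{s+a}$ respectively if $h>0$.

\begin{lemma}\label{lem-weight}
For $s\in\R$ there is $C=C(s,\nu,N)$ such that, for all $h\in[0,1]$,
\[
|D_s^h(u)|\le C\|u\|_{s+2a}^2,\qquad|G_{s,j}^h(u)|\le C\|u\|_{s+a}^2 .
\]
Moreover $D_n^h(u)\to0$ and $G_{n,j}^h(u)\to0$ as $h\to0$, for every $u\in H^n\cap H^{n+2a}$.
\end{lemma}

\begin{proof}
By density we may take $u$ to be a trigonometric polynomial. Let $v=\Lambda^nu$ and $w(\xi)=|\xi|^{2(s-n)}(1+h|\xi|^2)^{-1}$. Then $|\nabla^lw|\le C|\xi|^{-l}w$ for $l=1,2$, uniformly in $h$. By Lemma \ref{lem-Fourier},
\[
D_s^h(u)=\sum_\xi\sum_kq(\xi,\xi+k)\,|P_{\xi+k}\hat v_\xi|^2\,\big(w(\xi+k)-w(\xi)\big).
\]
We claim that the inner sum is $O(|\xi|^{4a}w(\xi)|\hat v_\xi|^2)$. This is clear for the finitely many $|\xi|\le2N$. For $|\xi|>2N$ and $|k|\le N$, since $\xi\cdot\hat v_\xi=0$,
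\begin{align*}
q(\xi,\xi+k)|P_{\xi+k}\hat v_\xi|^2&=\big(3\nu p_k|k|^{-2a}|\xi|^{4a}|P_k\xi|^2+O(|\xi|^{1+4a})\big)|\hat v_\xi|^2,\\
w(\xi+k)-w(\xi)&=k\cdot\nabla w(\xi)+O(|\xi|^{-2}w(\xi)).
\end{align*}
The product of the leading terms is odd in $k$ and sums to zero. The other products have the claimed size.

Next, regard $w$ as a multiplier. Skew-symmetry gives $2G^h_{s,j}(u)=\<[w,L_j]v,v\>_0$. By \eqref{Lj}, the $(\eta,\xi)$ entry of $[w,L_j]$ vanishes unless $|\eta-\xi|\le N$, and is $O(|\xi|^{2a}w(\xi))$. The Cauchy--Schwarz inequality gives the second bound.

Finally, $D_n^0=G_{n,j}^0=0$ by skew-symmetry, so the convergence holds for trigonometric polynomials. The uniform bounds extend it by density.
\end{proof}

\section{Delayed blow-up for the NS equations}\label{sec-NS}

Sections \ref{sec-local} and \ref{sec-low} cover both equations. There we assume one of
\[
\text{(NS)}\quad\kappa=1,\ a<\tfrac12<n;\qquad\qquad\text{(E)}\quad\kappa=0,\ a\le0,\ n>\tfrac52 .
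\]
In both cases $2a\le\kappa$ and $n+\kappa>\frac32$.

\begin{definition}\label{def}
Let $\tau$ be a bounded stopping time. A progressively measurable process $u$ is a strong solution of \eqref{eq} on $[0,\tau]$ if, almost surely, $u\in L^\infty(0,\tau;H^n)\cap L^2(0,\tau;H^{n+\kappa})$ and each Fourier coefficient of the identity
\[
u(t)=u_0+\int_0^t\big(\kappa\Delta u+Su-B(u)\big)\d t'+\sum_j\int_0^t\Lc_ju\d W^j
\]
holds for all $t\le\tau$.
\end{definition}

Each Fourier coefficient of $\Lc_ju$ involves only finitely many coefficients of $u$, so this is equivalent to the Stratonovich form. We write $\tau^*$ for the lifetime of the maximal solution given by Proposition \ref{prop-local} below.

\begin{theorem}\label{thm-NS}
Let $\kappa=1$, $\frac14\le a<\frac12<n$ and $\nu,R_0>0$. There are $N_0$ and $c>0$, depending on $\nu$ and $R_0$, with the following property. If $N\ge N_0$ and $\|u_0\|_n\le R_0$, then \eqref{eq} has a unique maximal strong solution, it is smooth in space for $t>0$, and
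\[
\Pb(\tau^*=\infty)\ge1-4e^{-cZ_N}.
\]
\end{theorem}

\subsection{Local well-posedness}\label{sec-local}

Put $\rho=-\kappa/2$ and $m=\frac12(n+\frac52)$, and let
\[
\Nc_s(u)=\begin{cases}\|u\|_{3/2}\|u\|_s\|u\|_{s+1}&\text{in case (NS)},\\ \|u\|_m\|u\|_s^2&\text{in case (E)}.\end{cases}
\]
We use the following classical estimates, whose proofs are recalled in Appendix \ref{app}.

\begin{lemma}\label{lem-B}
Let $s\ge n$ and $h\in[0,1]$. Let $u,u'$ be trigonometric polynomials with $\|u\|_n,\|u'\|_n\le R$, and $z=u-u'$. Then
\begin{gather}
2|\<J_hB(u),J_hu\>_s|\le C_s\Nc_s(u)\le\tfrac\kappa2\|u\|_{s+1}^2+C_{s,R}\|u\|_s^2,\label{B1}\\
2|\<B(u)-B(u'),z\>_\rho|\le\tfrac\kappa2\|z\|_{\rho+1}^2+C_R\|z\|_\rho^2.\label{B2}
\end{gather}
By density, \eqref{B1} with $s=n$, $h>0$, and also \eqref{B2}, hold for $u,u'\in H^{n+\kappa}$.
\end{lemma}

\begin{proposition}\label{prop-local}
For $u_0\in H^n$ there is a unique maximal strong solution $u$, with lifetime $\tau^*>0$. It is continuous in $H^n$, and $\sup_{t<\tau^*}\|u(t)\|_n=\infty$ on $\{\tau^*<\infty\}$. Almost surely, $\|u\|_n^2$ is locally absolutely continuous on $[0,\tau^*)$ and
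\begin{equation}\label{energy}
\frac{\d}{\d t}\|u\|_n^2+2\kappa\|u\|_{n+1}^2\le C_*\Nc_n(u),
\end{equation}
where $C_*$ depends only on $n$. If $\kappa=1$ or $u_0$ is smooth, then $u$ is continuous on $(0,\tau^*)$ in every $H^s$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $\nu$ and $N$, except for $C_*$. Lemma \ref{lem-weight} and interpolation give, in both cases,
\begin{equation}\label{D}
|D_s^0(u)|\le\tfrac\kappa2\|u\|_{s+1}^2+C\|u\|_s^2.
\end{equation}

\textbf{Part 1: the energy inequality.} Let $u$ be any strong solution on $[0,\tau]$. Apply It\^o's formula to each $|\hat u_\xi|^2$ and sum with weights:
\begin{equation}\label{Ito}
\begin{split}
\d\|J_hu\|_s^2&=\big(-2\kappa\|J_hu\|_{s+1}^2-2\<J_hB(u),J_hu\>_s+D_s^h(u)\big)\d t\\
&\quad+2\sum_jG_{s,j}^h(u)\d W^j .
\end{split}
\end{equation}
For $s=n$ and $h>0$ all the series converge absolutely, since $u\in L^\infty_tH^n\cap L^2_tH^{n+2a}$ and $B(u)\in L^1_tH^{n-1}$. Let $h\to0$. By Lemma \ref{lem-weight} and dominated convergence, the integrals of $D_n^h$ and $G_{n,j}^h$ tend to zero uniformly in time, in probability. For the latter we use $\|u\|_{n+a}^2\le\|u\|_n\|u\|_{n+2a}\in L^2_t$. With \eqref{B1} we get, almost surely and for all $t_1\le t_2\le\tau$,
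\[
\Big|\|u(t_2)\|_n^2-\|u(t_1)\|_n^2+2\kappa\int_{t_1}^{t_2}\|u\|_{n+1}^2\d t\Big|\le C_*\int_{t_1}^{t_2}\Nc_n(u)\d t<\infty .
\]
This gives absolute continuity and \eqref{energy}. The norm and the Fourier coefficients of $u$ are continuous, so $u$ is continuous in $H^n$.

\textbf{Part 2: uniqueness.} Let $z$ be the difference of two solutions, stopped when one of their $H^n$ norms reaches $R$. Since
\begin{equation}\label{room}
\max\{\rho+1,\ \rho+1+2a\}\le1+\tfrac\kappa2<n+\kappa,
\end{equation}
It\^o's formula for $\|z\|_\rho^2$ holds by summation over the modes. By \eqref{B2} and \eqref{D} its drift is at most $C\|z\|_\rho^2$. So $e^{-Ct}\|z\|_\rho^2$ is a non-negative local supermartingale starting from zero, and $z=0$.

\textbf{Part 3: existence for a short time.} Let $u_0$ be $\Fc_0$-measurable with $\|u_0\|_n\le R$. Consider the finite-dimensional equation
\[
\d u^M=\pi_M\big(\kappa\Delta u^M+Su^M-B(u^M)\big)\d t+\sum_j\pi_M\Lc_ju^M\d W^j
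\]
with $u^M(0)=\pi_Mu_0$. Its solution satisfies \eqref{Ito} with $h=0$, except that the drift is lowered by $\sum_j\|(1-\pi_M)\Lc_ju^M\|_s^2$. For $s=n$ we have $D_n^0=G^0_{n,j}=0$. Thus \eqref{B1}, used as long as $\|u^M\|_n\le2R$, gives a deterministic $t_R>0$ such that
\begin{equation}\label{Gal}
\|u^M(t)\|_n^2+\kappa\int_0^t\|u^M\|_{n+1}^2\d t'\le4R^2\qquad\text{for all }t\le t_R\text{ and all }M.
\end{equation}

Let $M<M'$ and $z=u^{M'}-u^M$. By orthogonality,
\[
\|\pi_{M'}\Lc_ju^{M'}-\pi_M\Lc_ju^M\|_\rho^2\le\|\Lc_jz\|_\rho^2+\|(1-\pi_M)\Lc_ju^{M'}\|_\rho^2 .
\]
So the drift of $\|z\|_\rho^2$ is bounded as in Part 2, up to the additional terms
\[
\sum_j\|(1-\pi_M)\Lc_ju^{M'}\|_\rho^2+2\big|\<B(u^M),(1-\pi_M)z\>_\rho\big| .
\]
These are at most $CM^{-\delta}(\|u^M\|_{n+\kappa}^2+\|u^{M'}\|_{n+\kappa}^2)$ for some $\delta>0$. For the first term this follows from \eqref{room}. The second is at most $2\|u^M\|_{L^4}^2\|(1-\pi_M)z\|_{1-\kappa}$, and $1-\kappa<n$. By Gr\"onwall's inequality and \eqref{Gal}, $(u^M)$ is a Cauchy sequence in $C([0,t_R];L^2(\Omega;H^\rho))$. By interpolation it is also Cauchy with $H^0$ in place of $H^\rho$.

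Each Fourier coefficient of $B(u)$ is Lipschitz on bounded subsets of $H^0$. We can therefore pass to the limit in the equation for each coefficient, uniformly in time by Doob's inequality. The limit inherits \eqref{Gal} by Fatou's lemma, and is a strong solution on $[0,t_R]$.

\textbf{Part 4: smoothness.} For $s\ge n$, It\^o's formula with \eqref{B1}, \eqref{D} and \eqref{Gal} gives
\[
\frac{\d}{\d t}\E\|u^M\|_s^2+\kappa\,\E\|u^M\|_{s+1}^2\le C_s\E\|u^M\|_s^2\qquad\text{on }[0,t_R].
\]
If $\E\|u_0\|_s^2<\infty$, then $\E\|u^M(t)\|_s^2$ is bounded uniformly in $M$ and $t$. If $\kappa=1$, take $s=n+l$ and multiply by $t^l$. Induction on $l\ge1$, starting from \eqref{Gal}, shows that
\[
\sup_{t\le t_R}t^l\,\E\|u^M(t)\|_{n+l}^2+\int_0^{t_R}t^l\,\E\|u^M\|_{n+l+1}^2\d t\le C_l .
\]
These bounds pass to $u$. Wherever they hold for all $s$, the drift and the noise coefficients of the equation are $H^s$-valued and integrable, respectively square integrable, in time for all $s$. So $u$ is continuous in every $H^s$ there.

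\textbf{Part 5: continuation.} Let $R>\|u_0\|_n$. Restart the construction at the times $t_R,2t_R,\dots$, from the current value on the event that the $H^n$ norm has stayed below $R$, and from zero otherwise. This gives a solution up to the first time $\tau_R\le\infty$ at which the norm equals $R$. The moment bounds of Part 4 carry over from each interval to the next. By Part 2 these solutions agree for different $R$, and $\tau^*=\lim_{R\to\infty}\tau_R$ has the stated properties.
\end{proof}

\subsection{An energy inequality for the low modes}\label{sec-low}

Given $R>\|u_0\|_n$, define
\[
\Ec(t)=\|u(t)\|_n^2+\kappa\int_0^t\|u\|_{n+1}^2\d t',\qquad\tau=\inf\{t<\tau^*:\Ec(t)\ge R^2\},
\]
with $\inf\emptyset=\infty$. By Proposition \ref{prop-local}, either $\tau=\tau^*=\infty$, or $\tau<\tau^*$ and $\Ec(\tau)=R^2$. Let $T=\infty$ in case (NS), and let $T$ be finite in case (E). Then
\begin{equation}\label{budget}
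\int_0^{\tau\wedge T}\|u\|_{n+\kappa}^2\d t\le Q,
\end{equation}
where $Q=R^2$ in case (NS) and $Q=R^2T$ in case (E).

\begin{proposition}\label{prop-low}
Fix $R,T,\nu$ and $\delta>0$. For every sufficiently large $K$ there are $N_0$ and $c>0$ with the following property. If $N\ge N_0$ and $\|u_0\|_n<R$, then with probability at least $1-4e^{-cZ_N}$ the process $U=\pi_Ku$ satisfies
\begin{equation}\label{low}
\|U(t_2)\|_r^2+\frac\nu2\int_{t_1}^{t_2}\|U\|_{r+1+a}^2\d t\le\|U(t_1)\|_r^2-2\int_{t_1}^{t_2}\<B(U),U\>_r\d t+\delta
\end{equation}
for $r\in\{0,\frac14\}$ and all finite $0\le t_1\le t_2\le\tau\wedge T$.
\end{proposition}

\begin{proof}
Let $N\ge N_K$. The finite-dimensional It\^o formula and Lemma \ref{lem-low} give
\[
\d\|U\|_r^2+\frac\nu2\|U\|_{r+1+a}^2\d t\le\Big(-2\<B(u),U\>_r+\frac{C_K\nu}{Z_N}\|u\|_n^2\Big)\d t+\d M^r,
\]
where we have dropped the viscous term and $\d M^r=2\sum_j\<\pi_K\Lc_ju,U\>_r\d W^j$, $M^r_0=0$. We estimate the three errors up to time $\tau\wedge T$.

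First, integrate by parts and use $H^{1/2}\subset L^3$, $H^1\subset L^6$ and $1+2r\le\frac32<n+\kappa$:
\begin{align*}
|\<B(u)-B(U),U\>_r|&\le\|u-U\|_{L^3}\big(\|u\|_{L^6}+\|U\|_{L^6}\big)\|U\|_{1+2r}\\
&\le CK^{\frac12-n}R\,\|u\|_{n+\kappa}^2 .
\end{align*}
By \eqref{budget}, replacing $B(u)$ by $B(U)$ costs at most $2CK^{\frac12-n}RQ$ in total. This is at most $\delta/4$ for large $K$. Fix such a $K$.

Second, the term containing $C_K$ contributes at most $C_K\nu Q/Z_N$. This is at most $\delta/4$ for large $N$.

Third, by \eqref{return} and \eqref{budget}, the quadratic variation of $M^r$ at time $\tau\wedge T$ is at most $V=4C_K\nu R^2Q/Z_N$. A continuous local martingale that starts from zero and has quadratic variation at most $V$ leaves $[-x,x]$ with probability at most $2e^{-x^2/(2V)}$, see \cite[Exercise IV.3.16]{RY99}. Take $x=\delta/4$. Outside an event of probability $4e^{-cZ_N}$, all increments of $M^0$ and $M^{1/4}$ up to $\tau\wedge T$ are at most $\delta/2$.
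\end{proof}

\subsection{Proof of Theorem \ref{thm-NS}}

\begin{proof}
We work on the event of Proposition \ref{prop-low} with $\delta=1$, and with times $t\le\tau$. The numbers $R$ and $K$ are chosen below.

Take $r=0$ and $t_1=0$ in \eqref{low}. Since $\<B(U),U\>_0=0$ and $a\ge\frac14$,
\[
\int_0^t\|U\|_{5/4}^2\d t'\le A_1:=\frac2\nu(R_0^2+1).
\]
Next take $r=\frac14$. By $H^{3/4}\subset L^4$ and interpolation,
\begin{align*}
2|\<B(U),U\>_{1/4}|\le2\|U\|_{L^4}^2\|U\|_{3/2}&\le C_1\|U\|_{1/4}\|U\|_{5/4}\|U\|_{3/2}\\
&\le\frac\nu4\|U\|_{3/2}^2+\frac{C_1^2}{\nu}\|U\|_{5/4}^2\|U\|_{1/4}^2 .
\end{align*}
As $r+1+a\ge\frac32$, \eqref{low} and Gr\"onwall's inequality give
\[
\int_0^t\|U\|_{3/2}^2\d t'\le A_2:=\frac4\nu(R_0^2+1)e^{C_1^2A_1/\nu}.
\]
The number $A_2$ does not depend on $R$, $K$ or $N$. Set $R=2R_0e^{C_*^2A_2/4}$, and take $K$ large enough for Proposition \ref{prop-low} and so that $C_*RK^{\frac12-n}\le\frac12$. Insert $\|u\|_{3/2}\le\|U\|_{3/2}+K^{\frac12-n}\|u\|_{n+1}$ in \eqref{energy}. Young's inequality gives
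\begin{equation}\label{close}
\frac{\d}{\d t}\Ec\le\frac{C_*^2}{2}\|U\|_{3/2}^2\,\Ec .
\end{equation}
Hence $\Ec(t)\le R_0^2e^{C_*^2A_2/2}=R^2/4$ for all finite $t\le\tau$. So $\tau=\tau^*=\infty$ on our event. Uniqueness and smoothness are part of Proposition \ref{prop-local}.
\end{proof}

\begin{remark}
For $-1\le a<\frac14$ and $n>\frac12$, the same conclusion holds when $\nu\ge\nu_0(R_0)$; compare \cite[Remark 3.10]{JR26}. Take $R=2R_0$. The case $r=0$ of \eqref{low} gives $\int_0^\tau\|U\|_0^2\d t\le A_1$, while $\int_0^\tau\|U\|_{n+1}^2\d t\le R^2$. By interpolation, $C_*^2\int_0^\tau\|U\|_{3/2}^2\d t\le2$ for large $\nu$. Then \eqref{close} gives $\Ec\le eR_0^2<R^2$.
\end{remark}

\section{Delayed blow-up for the Euler equations}\label{sec-Euler}

\begin{theorem}\label{thm-Euler}
Let $\kappa=0$, $-1\le a\le0$, $n>\frac52$ and $R_0>0$. There is $\nu_0=C(n)R_0$ such that, for all $\nu\ge\nu_0$ and $T>0$, there are $N_0$ and $c>0$ with the following property. If $N\ge N_0$ and $\|u_0\|_n\le R_0$, then \eqref{eq} has a unique maximal strong solution, it is smooth in space if $u_0$ is, and
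\[
\Pb(\tau^*>T)\ge1-4e^{-cZ_N}.
\]
\end{theorem}

\begin{proof}
Let $R=2R_0$, $\theta=1-m/n\in(0,1)$ and $\nu_0=8C_*R/\theta$. Choose $\delta>0$ with $C_*TR^{1-\theta}(2\delta)^{\theta/2}\le\frac12$. Then choose $K$ large enough for Proposition \ref{prop-low} and so that $K^{-2n}R^2\le\delta$. We work on the event of that proposition, with $t\le\tau\wedge T$.

Put $y=\|U\|_0^2$ and $\lambda=\nu/2$. Since $a\ge-1$, the case $r=0$ of \eqref{low} gives
\[
y(t)+\lambda\int_{t_1}^ty\d t'\le y(t_1)+\delta\qquad\text{for all }t_1\in[0,t].
\]
Average over $t_1$ with the probability measure that has mass $e^{-\lambda t}$ at $0$ and density $\lambda e^{-\lambda(t-t_1)}$ on $(0,t]$. The term $\lambda\int_0^te^{-\lambda(t-t')}y\d t'$ appears on both sides and cancels, leaving $y(t)\le e^{-\lambda t}y(0)+\delta$. Adding the high modes, $\|u(t)\|_0^2\le R^2e^{-\nu t/2}+2\delta$. By interpolation,
\[
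\|u(t)\|_m\le\|u(t)\|_0^\theta R^{1-\theta}\le Re^{-\theta\nu t/4}+R^{1-\theta}(2\delta)^{\theta/2}.
\]
Our choices give $C_*\int_0^{\tau\wedge T}\|u\|_m\d t\le1$. By \eqref{energy}, $\|u\|_n^2\le eR_0^2<R^2$ on $[0,\tau\wedge T]$. Therefore $\tau^*\ge\tau>T$. The other assertions are part of Proposition \ref{prop-local}.
\end{proof}

\section{The NS equations with noise of lower order}\label{sec-neg}

In this section $\kappa=1$ and $-1\le a<0$. Let $2\le p<\infty$, which is the range of the maximal regularity estimates in \cite[Section 5]{JR26}, and assume
\[
s_0:=n+1-\tfrac2p>\tfrac12 .
\]
Such a $p$ exists exactly when $n>-\frac12$. Let $X\supset H^{n+1}$ be the space of mean-zero, divergence-free fields in $B^{s_0}_{2,p}$. Strong solutions are as in Definition \ref{def}, but with paths in $C([0,\tau];X)\cap L^p(0,\tau;H^{n+1})$. The next theorem contains \cite[Theorems 5.3 and 5.5]{JR26}.

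\begin{theorem}\label{thm-neg}
For $R_0>0$ there is $\nu_0$ such that, for all $\nu\ge\nu_0$ and $\varepsilon\in(0,1)$, there is $N_0$ with the following property. If $N\ge N_0$ and $\|u_0\|_X\le R_0$, then \eqref{eq} has a unique maximal strong solution, it is smooth in space for $t>0$, and $\Pb(\tau^*=\infty)\ge1-\varepsilon$.
\end{theorem}

Fix $\beta$ with
\[
\max\big\{\tfrac12,\ 1+a,\ 1-\tfrac2p,\ \tfrac54-\tfrac{s_0}2\big\}<\beta<1,
\]
and let $\delta=(1-\beta)/2$. If $p=2$, put $s=s_0=n$. If $p>2$, choose $s<s_0$ larger than $n$, $s_0-\delta$ and $\frac52-2\beta$. In both cases $H^{s+\delta}\subset X\subset H^s$.

\subsection{Uniform estimates}

\begin{lemma}\label{lem-small}
For fixed $\nu$ there are numbers $\lambda_N\to0$ such that
\[
\sum_j\|\Lc_ju\|_{s-\beta}^2\le\lambda_N^2\|u\|_s^2 .
\]
\end{lemma}

\begin{proof}
Let $\mu=\min\{|\xi|,|\eta|\}\ge1$. In \eqref{q} we have $|P_k\xi|\le\mu$ and $|\xi||\eta|/|k|\ge\mu/2$. Since $-1\le a<0$, it follows that $q(\xi,\eta)\le12\nu p_k\mu^{2+2a}$. Put $\alpha=s-n\ge0$ and $\beta_0=\max\{\alpha,1+a\}<\beta$. Then $\mu^{1+a}\le|\xi|^\alpha|\eta|^{\beta_0-\alpha}$, and \eqref{gain} gives
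\[
\sum_j\|\Lc_ju\|_{s-\beta}^2\le12\nu\sum_\xi|\xi|^{2s}|\hat u_\xi|^2\sum_\eta p_{\eta-\xi}|\eta|^{-2(\beta-\beta_0)} .
\]
For every $K\ge1$ the inner sum is at most $K^{-2(\beta-\beta_0)}+CK^3/Z_N$. Take $K=Z_N^{1/4}$.
\end{proof}

Let $A=\Delta+S$. From now on, let $\nu\ge4$ and $N\ge N_K$ with $K=\sqrt\nu$. The symbol of $-A$ on $\xi^\perp$ is at least $|\xi|^2$. It is also at least $\frac12|\xi|^2+\frac\nu4$, by \eqref{damp} if $|\xi|\le K$ and trivially otherwise. Hence $\|e^{tA}f\|_r\le e^{-t}\|f\|_r$, and for $\alpha>0$,
\begin{equation}\label{heat}
\|e^{tA}f\|_{r+\alpha}\le C_\alpha t^{-\alpha/2}e^{-\nu t/4}\|f\|_r .
\end{equation}
For a progressively measurable $g=(g_j)$, write $\|g\|_r^2=\sum_j\|g_j\|_r^2$ and
\[
Y_g(t)=\sum_j\int_0^te^{(t-t')A}g_j\d W^j .
\]
The following estimates are standard. We check that they are uniform in $\nu$, $N$ and time.

\begin{lemma}\label{lem-conv}
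Let $0<\alpha<1$, $\ell\ge2$ and $I=\E\int_0^\infty\|g\|_r^\ell\d t<\infty$. Then $\E\int_0^\infty\|Y_g\|_{r+\alpha}^\ell\d t\le CI$. If $\ell>2/(1-\alpha)$, then $Y_g$ is continuous in $H^{r+\alpha}$ and $\E\sup_{t\ge0}\|Y_g\|_{r+\alpha}^\ell\le CI$. The constants depend only on $\alpha$ and $\ell$.
\end{lemma}

\begin{proof}
For $0\le\theta<(1-\alpha)/2$, let $Y^\theta(t)=\sum_j\int_0^t(t-t')^{-\theta}e^{(t-t')A}g_j\d W^j$. The kernel $t^{-2\theta-\alpha}e^{-2t}$ is integrable. So the Burkholder--Davis--Gundy inequality, \eqref{heat} and Young's convolution inequality give $\E\int_0^\infty\|Y^\theta\|_{r+\alpha}^\ell\d t\le CI$. The case $\theta=0$ is the first claim. For the second, take $\theta>1/\ell$ and use the factorization formula of \cite{DKZ87},
\[
Y_g(t)=\frac{\sin\pi\theta}{\pi}\int_0^t(t-t')^{\theta-1}e^{(t-t')A}Y^\theta(t')\d t' .
\]
Since $t^{\theta-1}e^{-t}\in L^{\ell/(\ell-1)}(0,\infty)$, H\"older's inequality gives the bound and the continuity.
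\end{proof}

\subsection{Proof of Theorem \ref{thm-neg}}

\begin{proof}
We use the usual product law for Sobolev spaces in three dimensions \cite[Section 2.8]{BCD11}: for $0<s_1<\frac32$ and $r\ge s_1$,
\[
\|fg\|_{H^{r+s_1-3/2}}\le C\big(\|f\|_{H^{s_1}}\|g\|_{H^r}+\|f\|_{H^r}\|g\|_{H^{s_1}}\big).
\]
With $s_1=\frac52-2\beta\le s$, it shows that $B:H^s\to H^{s-2\beta}$ is Lipschitz on bounded sets, and that
\begin{equation}\label{prod}
\|B(u)\|_{r-2\beta}\le C_r\|u\|_s\|u\|_r\qquad\text{for }r\ge s.
\end{equation}
By variation of constants in each Fourier mode, \eqref{eq} is equivalent to
\begin{equation}\label{mild}
u(t)=e^{tA}u_0-\int_0^te^{(t-t')A}B(u)\d t'+Y_{\Lc u}(t),\qquad\Lc u=(\Lc_ju)_j .
\end{equation}
Fix $\ell>2/(1-\beta-\delta)$.

\textbf{Part 1: local theory.} Compose $B$ with the radial retraction onto a ball of $H^s$. By \eqref{heat} and Lemmas \ref{lem-small} and \ref{lem-conv}, the right side of \eqref{mild} is then a contraction on the adapted processes in $L^\ell(\Omega;C([0,t_0];H^s))$, for small $t_0$ independent of the datum. Iterate in time, stop on leaving the ball, and let the radius grow. This gives a unique maximal solution $u\in C([0,\tau^*);H^s)$, whose norm is unbounded if $\tau^*<\infty$.

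For fixed $N$, $\Lc_j$ has order $1+2a<\beta$. Also $2\beta+\delta<2$ and $\beta+\delta<1$. Let $V=u-e^{tA}u_0$ and $r\ge s$. After stopping, \eqref{heat}, \eqref{prod} and Lemma \ref{lem-conv} give, locally on $[0,\tau^*)$,
\[
u\in C_tH^r\ \Longrightarrow\ V\in C_tH^{r+\delta},\qquad\qquad u\in L^p_tH^r\ \Longrightarrow\ V\in L^p_tH^{r+\delta}.
\]
The free term $e^{tA}u_0$ is continuous in $X$. It lies in $L^p_tH^{n+1}$, because $\|e^{tA}u_0\|_{n+1}\le\|e^{t\Delta}u_0\|_{n+1}$ and the latter is in $L^p(0,\infty)$ by the heat characterization of $B_{2,p}^{-2/p}$ \cite[Theorem 2.34]{BCD11}. The first implication with $r=s$ now gives $u\in C_tX$. Repeated from positive initial times, it gives smoothness. The second, repeated finitely often, gives $u\in L^p_tH^{n+1}$.

\textbf{Part 2: global existence.} We have $\|u_0\|_s\le R_1:=CR_0$. Let $\tau\le\infty$ be the first time at which $\|u\|_s=2R_1$. Put $y=\|u\|_s\mathbb I_{[0,\tau]}$, and let $Y=Y_g$ with $g=\mathbb I_{[0,\tau]}\Lc u$. By \eqref{mild}, \eqref{heat} and \eqref{prod},
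\begin{equation}\label{y}
y(t)\le R_1e^{-t}+\int_0^t\phi(t-t')y(t')\d t'+\|Y(t)\|_s,\qquad\phi(t)=CR_1t^{-\beta}e^{-\nu t/4}.
\end{equation}
Since $\|\phi\|_{L^1}=CR_1\nu^{\beta-1}$, we can choose $\nu_0\ge4$ so that $\|\phi\|_{L^1}\le\frac14$ for $\nu\ge\nu_0$. Take norms in $L^\ell(\Omega\times(0,T))$, which are finite for finite $T$. Lemmas \ref{lem-small} and \ref{lem-conv} give
\[
\|y\|_{L^\ell}\le R_1+\big(\tfrac14+C\lambda_N\big)\|y\|_{L^\ell}.
\]
For large $N$ we get $\|y\|_{L^\ell(\Omega\times(0,\infty))}\le2R_1$, and hence $\E\sup_t\|Y\|_s^\ell\le C(\lambda_NR_1)^\ell$. If $\tau<\infty$, then \eqref{y} at $t=\tau$ forces $\|Y(\tau)\|_s\ge R_1/2$. By Markov's inequality,
\[
\Pb(\tau^*<\infty)\le\Pb(\tau<\infty)\le C\lambda_N^\ell,
\]
which tends to zero as $N\to\infty$, uniformly in $u_0$.
\end{proof}

\appendix

\section{Proof of the nonlinear estimates (\ref{B1})--(\ref{B2})}\label{app}

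\begin{proof}[Proof of \eqref{B1}]
This is the commutator argument of \cite{KP88}, written in Fourier series. Let $\mu(\xi)=|\xi|^s(1+h|\xi|^2)^{-1/2}$ be the symbol of $J_h\Lambda^s$. For $\xi=\eta+\zeta$ we have, uniformly in $h$,
\[
|\eta|\,|\mu(\xi)-\mu(\eta)|\le C\big(|\zeta||\eta|^s+|\eta||\zeta|^s\big).
\]
If $|\zeta|\le|\eta|/2$ this follows from the mean value theorem, and otherwise from $|\xi|,|\eta|\le3|\zeta|$. Let $f=\sum_\xi|\hat u_\xi|e^{i\xi\cdot x}$, which has the same Sobolev norms as $u$. Subtracting $\<u\cdot\nabla J_h\Lambda^su,J_h\Lambda^su\>_0=0$, we get
\begin{align*}
|\<J_hB(u),J_hu\>_s|&\le\sum_{\xi=\eta+\zeta}|\eta|\,|\mu(\xi)-\mu(\eta)|\,\mu(\xi)\,|\hat u_\zeta||\hat u_\eta||\hat u_\xi|\\
&\le C\int_{\Tb^3}\Lambda f\,(\Lambda^sf)^2\d x .
\end{align*}
Apply H\"older's inequality with exponents $(3,2,6)$ in case (NS) and $(\infty,2,2)$ in case (E). The Sobolev embeddings give the first inequality in \eqref{B1}.

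In case (E) the second inequality follows from $m<n$. In case (NS), let $\theta=\min\{1,n-\frac12\}>0$. Since $r\mapsto\log\|u\|_r$ is convex and $s\ge n$,
\[
\|u\|_{3/2}\le\|u\|_n\Big(\frac{\|u\|_{n+1}}{\|u\|_n}\Big)^{1-\theta}\le R\Big(\frac{\|u\|_{s+1}}{\|u\|_s}\Big)^{1-\theta}.
\]
So $\Nc_s(u)\le R\|u\|_s^\theta\|u\|_{s+1}^{2-\theta}$, and Young's inequality applies.
\end{proof}

\begin{proof}[Proof of \eqref{B2}]
In case (E) we have $\rho=0$, and
\[
|\<B(u)-B(u'),z\>_0|=|\<z\cdot\nabla u,z\>_0|\le\|\nabla u\|_{L^\infty}\|z\|_0^2\le CR\|z\|_0^2 .
\]
In case (NS) we have $\rho=-\frac12$. Choose $\ell\in(3,\infty)$ with $H^n\subset L^\ell$. Let $\alpha=\frac3{2\ell}<\frac12$ and $\ell_1=\frac{2\ell}{\ell-1}$, so that $H^\alpha\subset L^{\ell_1}$. Writing $B$ in divergence form,
\[
|\<B(u)-B(u'),z\>_{-1/2}|\le\big(\|u\|_{L^\ell}+\|u'\|_{L^\ell}\big)\|z\|_{L^{\ell_1}}\|\nabla\Lambda^{-1}z\|_{L^{\ell_1}}\le CR\|z\|_\alpha^2 .
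\]
Interpolation between $H^{-1/2}$ and $H^{1/2}$ and Young's inequality finish the proof.
\end{proof}

\end{document}
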